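\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\br}{{\bf r}}
\newcommand{\bv}{{\bf v}}
\newcommand{\Pe}{{\rm Pe}}
\newcommand{\Da}{{\rm Da}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cM}{{\cal M}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Coherent and persistent excitation in closed and open chaotic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a FitzHugh-Nagumo medium stirred by a two-dimensional flow, working with the full equations instead of a filament approximation. The dilution, global excitation and persistent excitation known from simulations are proved to occur. In the random sine flow, the activation times of the fluid particles become Gaussian at large P\'eclet number. As a consequence, for fast reaction and a small time-scale ratio $\epsilon$, the excitation is coherent if and only if $\epsilon\,\Da\sqrt{\ln(\Pe/\Da)}$ tends to zero. In open flows of bounded strain, excitation persists up to Damk\"ohler numbers proportional to $\Pe$, however the strain fluctuates. In both kinds of flow, therefore, the end of the intermediate regime depends on $\Pe$, which it cannot do in the filament model.
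\end{abstract}

\maketitle

\section{Introduction}

An excitable medium has a stable rest state, but answers a perturbation above a threshold with a long excursion. A fast activator starts the excursion and a slow inhibitor ends it. Diffusion passes it from point to point as a pulse, so that in a large quiescent medium only a thin band is active at any instant.

Stirring changes this picture, with consequences for chemical reactors and for plankton blooms. Neufeld \cite{PRL} found numerically that a chaotic flow can turn a localized perturbation into a simultaneous excitation of the whole fluid. Neufeld, L\'opez, Hern\'andez-Garc\'{\i}a and Piro \cite{NLHP} then identified three regimes, in closed and in open flows, ordered by the Damk\"ohler number $\Da$. At small $\Da$ the perturbation is diluted. At intermediate $\Da$ the excitation is coherent in a closed flow and permanent in an open one. At large $\Da$ coherence and permanence are lost. They related this last change to the appearance, at $\Da$ of order $1/\epsilon$, of a refractory core in a one-dimensional model of a filament. They also suggested that strain fluctuations then destroy the permanent pattern.

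Subsequent work has clarified the bifurcations of the filament model \cite{HLN,CG,MG}. The P\'eclet number $\Pe$ scales out of that model, and Cox \cite{Cox} showed numerically, for bistable kinetics, that this is a real shortcoming. The nearest rigorous results concern the quenching of scalar reactions by stirring \cite{CKRZ}, and sharp-interface limits of FitzHugh-Nagumo systems over bounded time intervals \cite{Chen,SS,AHM}. They do not reach the coherent or the persistent regime, in which the relevant times are unbounded and no comparison principle is available. We know of no proof that either regime exists in the two-dimensional equations.

In this Paper we prove that both exist, and we examine how far they extend. For the closed flow of Ref.~\cite{NLHP} we obtain the limiting time course of the excitation and a necessary and sufficient condition for its coherence. For open flows we show that, when $\epsilon$ is small, bounded strain fluctuations cannot produce an upper critical $\Da$ that is independent of $\Pe$.

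Section \ref{sec:model} describes the equations, the perturbation and the flows. The results are stated in Section \ref{sec:results}. They are proved in Section \ref{sec:reduced}, through a series of controlled reductions to simpler problems. Section \ref{sec:conclusions} discusses their scope.

\section{Reaction-advection-diffusion problem}
\label{sec:model}

\subsection{Basic framework}

In the dimensionless form of Ref.~\cite{NLHP}, the activator $C_1$ and the inhibitor $C_2$ obey
\begin{equation}
\begin{aligned}
\partial_tC_1+\bv\cdot\nabla C_1&=\Da\,[f(C_1)-C_2]+\Pe^{-1}\nabla^2C_1,\\
\partial_tC_2+\bv\cdot\nabla C_2&=\epsilon\,\Da\,(C_1-\gamma C_2)+\Pe^{-1}\nabla^2C_2,
\end{aligned}
\label{FN}
\end{equation}
where $f(u)=u(u-a)(1-u)$, and $0<a<1/2$ and $\gamma>0$ are fixed. The domain is the plane or the unit torus. The velocity is bounded, piecewise continuous in time and Lipschitz in space, with $|\nabla\bv|\le\Lambda$. Without flow or inhibitor, a front has thickness and speed
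\begin{equation}
\ell=(\Da\,\Pe)^{-1/2},\qquad v_f=c_0\sqrt{\Da/\Pe},\qquad c_0=(1-2a)/\sqrt2 .
\end{equation}
We label fluid particles by their initial position $x$. The {\sl activation time} $\tau(x)$ is the first time at which $C_1\ge a/2$ on the particle.

\subsection{Perturbation and flow models}

Fix $C_0\in(a,1)$. Aronson and Weinberger \cite{AW} proved that there is a radius $R$ with the following property. The solution of
\begin{equation}
\partial_sU=\nabla^2U+f(U)
\label{scalar}
\end{equation}
that starts from $C_0$ on $|y|\le R$, and from $0$ elsewhere, tends to $1$ uniformly on $|y|\le cs$ as $s\to\infty$, for every $c<c_0$. We call a disc of radius $R$ on which $U\ge C_0$ a {\sl nucleus}.

Initially $C_2=0$, and $C_1$ is continuous with values in $[0,1]$. Except in Proposition \ref{dilution}, we assume that
\begin{equation}
C_1\ge C_0\ \ \text{for }|\br|\le l_0,\qquad C_1\le a/4\ \ \text{for }|\br|\ge l_0+M\ell,\qquad l_0\ge R\ell,
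\label{seed}
\end{equation}
with $M$ fixed. The perturbation thus contains a nucleus, and its edge is comparable in thickness to a front. The disc $|\br|\le l_0$ is the {\sl seed}.

Our model of closed flow is the random sine flow \cite{Pierre} used in Ref.~\cite{NLHP}. On the torus, $\bv=(A\sin(2\pi r_2+\phi),0)$ in the first half of each unit period and $\bv=(0,A\sin(2\pi r_1+\phi))$ in the second. A new uniform phase $\phi$ is drawn independently in each half period, and $A>0$ is arbitrary. The motion of two particles in this flow is geometrically ergodic \cite{BCZG,CIS}. Specifically, if $x_n,x_n'$ are their positions after $n$ periods and $|\varphi|\le1$, then
\begin{equation}
\Big|\E\,\varphi(x_n,x_n')-\iint\varphi\Big|\le K\,|x_0-x_0'|^{-1}e^{-n/K}.
\label{twopoint}
\end{equation}
Here and below $K$ denotes positive constants, which may change from line to line.

By an open flow we mean one in the plane that enters a region $\Omega$ across its smooth boundary, always and everywhere with normal speed at least $V>0$. The standard example is a uniform stream passing through a bounded stirring zone, with $\Omega$ a half plane that contains the zone. A particle is {\sl trapped} if its forward trajectory is bounded, as happens on the stable manifold of a chaotic saddle.

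\section{Analytical results}
\label{sec:results}

\subsection{Dilution and propagation}

The first regime follows from an elementary comparison of growth with stretching. Let $J(t)$ be the derivative of the flow map at the centre of the perturbation, and let $\mu=\limsup t^{-1}\ln\|J(t)\|$. In the sine flow $\mu$ is almost surely the Lyapunov exponent.

\begin{proposition}\label{dilution}
Let $\bv$ be incompressible with bounded second spatial derivatives. Let the initial $C_1$ vanish for $|\br|\ge\rho_0\Pe^{-1/2}$, with $\rho_0$ fixed. If $\Da<4\mu/(1-a)^2$, then for all large $\Pe$ and all $\epsilon>0$ the solution tends uniformly to rest, and $\sup_t\int|C_1|\,d\br=O(1/\Pe)$.
\end{proposition}

With the values $a=0.25$ and $\mu\approx1.66$ quoted in Ref.~\cite{NLHP}, the bound is $11.8$. The thresholds measured there in the closed flow lie between $12.0$ and $16.3$.

At large $\Da$ we compare $\tau$ with two kinematic times. Let $\tau_-(x)$ be the first time at which the particle can be met by a path that leaves the seed at $t=0$ and moves relative to the fluid at speed at most $(1-\eta)v_f$. Define $\tau_+(x)$ in the same way, with speed $(1+\eta)v_f$ and the {\sl enlarged seed} $|\br|\le l_0+M'\ell$.

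\begin{theorem}\label{front}
For every small $\eta>0$ there are $\delta,T,M'>0$, depending only on $a,\gamma,C_0,M,\eta$, with the following property. If
\begin{equation}
\epsilon\le\delta,\qquad \Da\ge\delta^{-1}\Lambda\ln(1/\epsilon),
\label{cond}
\end{equation}
then for every $\Pe$ and every particle
\begin{equation}
\tau_+(x)\le\tau(x)\le\tau_-(x)+T/\Da .
\end{equation}
If $\tau(x)$ is finite, then $|C_1-1|\le\eta$ on the particle at time $\tau(x)+T/\Da$.
\end{theorem}

There is no restriction on the elapsed time or on the product $\epsilon\,\Da$.

\subsection{Closed flow}

In any incompressible flow on the torus $\tau_-$ is bounded, as shown in Section \ref{sub:kinematic}. Under (\ref{cond}) the excitation is therefore global: every particle becomes excited at some time.

Coherence depends on how these times are distributed. Let $\chi_t$ be the indicator of the region occupied at time $t$ by the particles with $\tau\le t$. Let $F(t)=\langle\chi_t\rangle$ be its area, with brackets denoting the spatial average, and let $t_*$ be the first time at which $F\ge1/2$. We consider the sine flow along any sequence of parameters for which
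\begin{equation}
L\equiv\tfrac12\ln(\Pe/\Da)\to\infty,\qquad l_0\to0,\qquad \ln(1/l_0)=o(\sqrt L).
\label{limit}
\end{equation}

\begin{theorem}\label{gauss}
Assume (\ref{limit}), and (\ref{cond}) for some fixed small $\eta$. There is $\sigma>0$, depending only on $A$, such that in probability $t_*=L/\mu+O(\sqrt L)$ and
\begin{equation}
\sup_t\Big|F(t)-\Phi\Big(\frac{t-t_*}{\Delta}\Big)\Big|\to0,\qquad \Delta=\sigma\sqrt{L/\mu^3}.
\label{erf}
\end{equation}
Here $\Phi$ is the standard normal distribution function.
\end{theorem}

The theorem applies, in particular, at fixed $\epsilon$ and $\Da$. The constant $\sigma^2$ is the mean growth rate of the spatial variance of the logarithmic stretching; see Eq.~(\ref{sigma}).

We call the excitation {\sl coherent} if, for every $z>0$,
\begin{equation}
d(z)\equiv\sup_{|t-t_*|\le z\Delta}\big\langle|C_1-\chi_t|\big\rangle\to0\quad\text{in probability}.
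\end{equation}
This means that the activated fluid stays fully excited while the remaining fluid joins it. In that case $\langle C_1\rangle(t_*+z\Delta)\to\Phi(z)$, so the mean activator rises along an error function to the fully excited value.

\begin{theorem}\label{coherence}
Assume (\ref{limit}), $\epsilon\to0$ and $\Da/\ln^2(1/\epsilon)\to\infty$. The excitation is coherent if and only if
\begin{equation}
\epsilon\,\Da\,\sqrt{\ln(\Pe/\Da)}\to0 .
\label{criterion}
\end{equation}
\end{theorem}

The excited state lasts for a time of order $(\epsilon\Da)^{-1}$. The filament model compares this duration with the strain time, which is of order one. One might instead compare it with the invasion time $L/\mu$. Theorem \ref{coherence} shows that the relevant time is the geometric mean of the two. A coherent excitation can therefore come many excitation lifetimes after the perturbation. It can also fail when $\epsilon\Da$ is far too small to give the filaments a refractory core.

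\subsection{Open flow}

\begin{theorem}\label{open}
In an open flow, let the enlarged seed lie in $\Omega$, and let the seed contain a trapped particle. Suppose that $\epsilon\le\delta$ and
\begin{equation}
\frac{\Lambda}{\delta}\ln\frac1\epsilon\le\Da<\frac{V^2}{(1+\eta)^2c_0^2}\,\Pe .
\label{window}
\end{equation}
Then a fixed bounded region contains, at every time $t\ge T/\Da$, a point at which $|C_1-1|\le\eta$.
\end{theorem}

The time dependence of the flow is arbitrary here, so all strain fluctuations bounded by $\Lambda$ are included.

\section{Reduced descriptions}
\label{sec:reduced}

Unless stated otherwise, in this Section we measure time in units of $1/\Da$ and length in units of $\ell$. We write $u=C_1$ and $w=C_2$, and lift the torus to the plane when convenient. Then
\begin{equation}
\cD u=f(u)-w,\qquad \cD w=\epsilon(u-\gamma w),\qquad \cD=\partial_t+b\cdot\nabla-\nabla^2,\qquad |\nabla b|\le\nu\equiv\Lambda/\Da .
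\end{equation}
For large $K$ the rectangle $|u|\le K$, $|w|\le K/\gamma$ is invariant \cite{RS}. Solutions are thus uniformly bounded, and $|w|\le K\epsilon t$.

The backward diffusion from a point $(x,t)$ is defined by
\begin{equation}
dX_s=-b(X_s,t-s)\,ds+\sqrt2\,dB_s,\qquad X_0=x,
\end{equation}
where $B$ is a Brownian motion. The {\sl foot} of $(x,t)$ is the initial position of the fluid particle through it. By Gronwall's inequality, $X_t$ lies within $\sqrt2e^{\nu t}\max_{s\le t}|B_s|$ of the foot.

\subsection{A linear flow for small perturbations}

To prove Proposition \ref{dilution}, put $\Theta=(u^2+w^2/\epsilon)^{1/2}$. This is a convex function of $(u,w)$, and the terms in $uw$ cancel in its evolution. Hence
\begin{equation}
\cD\Theta\le[uf(u)-\gamma w^2]/\Theta\le\beta\Theta,\qquad\beta=(1-a)^2/4,
\label{Theta}
\end{equation}
and so $\Theta(x,t)\le e^{\beta t}\,\Prob(|X_t|\le\rho_0\sqrt\Da)$.

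Fix $t\ge1$ and let $\Pe\to\infty$. Near the central trajectory the flow converges to its linearization. Uniformly for feet in a bounded set, $X_t$ becomes Gaussian about the foot, with covariance $2\int_0^tJ(s)^{-1}J(s)^{-\sf T}ds$. For distant feet the probability is uniformly small, by the Gronwall bound.

The part $s\le1$ of the integral bounds the smaller eigenvalue of the covariance from below by $1/K$. The part $s\ge t-1$ bounds the larger one from below by $\|J(t)\|^2/K$, because $\|J^{-1}\|=\|J\|$ for a $2\times2$ matrix of unit determinant. Therefore
\begin{equation}
\limsup_{\Pe\to\infty}\ \sup_x\Theta(x,t)\le Ke^{\beta t}/\|J(t)\|,
\end{equation}
with $K$ independent of $t$. Since $\beta<\mu/\Da$, we can choose $t$ to make this less than $a/2$. Up to that time, $\int\Theta$ grows at most by the factor $e^{\beta t}$. Afterwards $\Theta$ stays below $a/2$, and (\ref{Theta}) gives $\cD\Theta\le-\min(a/4,\epsilon\gamma)\Theta$. This proves the proposition.

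\subsection{A bistable equation for the leading front}
\label{sub:bistable}

A {\sl $c$-path} is a Lipschitz curve with $|\dot Y-b(Y,t)|\le c$. Let $\cS$ be the closed space-time set on which $u\ge a/2$. A point is {\sl $c$-fresh} if no $c$-path leads to it from a strictly earlier point of $\cS$. The inhibitor is negligible at such points, whatever has happened elsewhere.

\begin{lemma}\label{inhibitor}
Let $c>0$, $\nu\le1$ and $\epsilon\gamma\le a/4$. At every $c$-fresh point, $w^2\le K\epsilon+K\epsilon^{-1}e^{-1/(K\nu)}$.
\end{lemma}

{\it Proof.} The function $H=\epsilon u^2+w^2$ satisfies
\[
\cD H\le-2\epsilon\gamma H+2\epsilon[uf(u)+\epsilon\gamma u^2].
\]
The bracket is bounded. It is nonpositive outside $\cS$, where $uf(u)\le-au^2/4$. The Feynman-Kac formula gives
\begin{equation}
H(x,t)\le\epsilon+K\epsilon\int_0^te^{-2\epsilon\gamma s}\,\Prob\big[(X_s,t-s)\in\cS\big]\,ds .
\label{FK}
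\end{equation}

We now shadow $X$ by a $c$-path. Divide $[0,s]$ into equal steps of length $h\le1/\nu$. Let $\bar B$ be the linear interpolation of $B$ between the nodes, and set
\begin{equation}
Y=X-\sqrt2\,(B-\bar B).
\label{shadow}
\end{equation}
Then $Y=X$ at the nodes, and $dY/ds=-b(X)+\sqrt2\,d\bar B/ds$. Suppose that in every step $\sqrt2B$ stays within $ch/4$ of its value at the start of the step. This fails with probability at most $Ke^{-h/K}$ per step. When it holds, $|X-Y|\le ch/2$, and the speed of $Y$ relative to the fluid is at most $\nu ch/2+c/4<c$. Run forwards, $Y$ is then a $c$-path from $(X_s,t-s)$ to $(x,t)$, so $(X_s,t-s)\notin\cS$.

With $\lceil\nu s\rceil$ steps, the probability in (\ref{FK}) is at most $K(1+\nu s)e^{-\min(s,1/\nu)/K}$. Integration over $s$ gives the claim. $\square$

The scalar equation (\ref{scalar}) enters through the following {\sl local limit}. Take a sequence of problems with $\epsilon,\nu\to0$, and points $q=(x,t)$ with $w(q)\to0$ and $t\to t_\infty\le\infty$. Use coordinates $(y,s)$ centred at $q$ and moving with the fluid particle through it, so that the drift is at most $\nu|y|$. By interior parabolic estimates, a subsequence of $(u,w)$ converges locally uniformly on $s>-t_\infty$.

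The limit of $w$ is zero. For finite $t_\infty$ this follows from $|w|\le K\epsilon t$. For infinite $t_\infty$ the limit is a bounded entire solution of the heat equation, hence constant, and it vanishes at the origin. The limit $U$ of $u$ therefore solves (\ref{scalar}). Comparison with homogeneous solutions gives $0\le U\le1$. It also shows that an entire solution with $0\le U\le a/2$ vanishes.

The next lemma says that low concentrations cannot advance at nearly the speed $c_0$ without a nucleus close behind. Comparisons of the speeds of low and high level sets have been used in this way to bound the width of scalar fronts \cite{NR,Zlatos}.

\begin{lemma}\label{nucleus}
There is $c_1\in(0,c_0)$ such that for each $c>c_1$ there is a $T_0$ with the following property. Let $0\le U\le1$ solve (\ref{scalar}) for $s>-T_0$, with $U\le a/2$ in the cone $|y|<-cs$ and $U(0,0)\ge a/2$. Then $c\le c_0$, and at some time in $(-T_0,0]$ there is a nucleus centred in $|y|\le cT_0$.
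\end{lemma}

{\it Proof.} There is $u_1<1$ such that any point with $U\ge u_1$ is the centre of a nucleus, provided the solution has existed for a unit time. Otherwise a limit of solutions would attain the value $1$ without being identically $1$, contrary to the strong maximum principle.

Consider $\Psi''-c_*\Psi'+f(\Psi)=0$. For $c_*=c_0$ the unstable branch of the origin is the front $(1+e^{-z/\sqrt2})^{-1}$, which crosses $u_1$ with positive slope. By continuity the branch still does so for some $c_*=c_1\in(0,c_0)$. For $c_*>c_0$, the usual phase-plane comparison \cite{AW} shows that the branch lies above the front and crosses $1$ with positive slope.

Take $c_*=c_1$ if $c\le c_0$, and take $c_*\in(c_0,c)$ otherwise. For small $\alpha\in(0,a/2)$, the orbit with $\Psi(0)=\alpha$, $\Psi'(0)=0$ follows the unstable branch. It increases on an interval $[0,z_1]$, with $\Psi(z_1)=u_1$ in the first case and $\Psi(z_1)=1$ in the second. Extend it by $\alpha$ for $z<0$.

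Choose $c'\in(c_*,c)$, put $r_0=1/(c'-c_*)$, and define $\bar U=\Psi(z)$ with $z=|y|+c's-r_0$. This is a $C^1$ supersolution in the region $-T_0/2\le s\le0$, $z\le z_1$. Indeed $f(\alpha)<0$, and where $z>0$ we have $|y|>r_0$, so that
\[
\partial_s\bar U-\nabla^2\bar U-f(\bar U)=(c'-c_*-1/|y|)\Psi'\ge0 .
\]
As $T_0$ grows, the base of the region lies arbitrarily deep inside the cone. Since entire solutions below $a/2$ vanish, compactness gives $U\le\alpha$ on the base for large $T_0$, uniformly in $U$.

If $U\le\Psi(z_1)$ throughout the region, comparison gives $U(0,0)\le\alpha$, a contradiction. This excludes the second case. In the first case it provides a point with $U>u_1$, and hence a nucleus. $\square$

\subsection{A kinematic description of the activated region}
\label{sub:kinematic}

Put $c_\pm=(1\pm\eta)c_0$, with $\eta$ so small that $c_->c_1$ and $1-\eta\ge u_1$. Let $T_0$ serve in Lemma \ref{nucleus} for both speeds.

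We first treat early times. For $t\le T_0$ and small $\epsilon$ we have $|w|\le|f(a/4)|$. Since $f'\le1$, it follows that $\cD(u-a/4)\le u-a/4$ wherever $u>a/4$. Hence
\[
u(x,t)-a/4\le e^{T_0}\,\Prob[u(X_t,0)>a/4].
\]
By (\ref{seed}) and the Gronwall bound, we can choose $M'$ so that every point of $\cS$ with $t\le T_0$ has its foot in the enlarged seed.

Call $q$ a {\sl source} if $|u-1|\le\eta$ at all points reached from $q$ by $c_-$-paths of duration between $T$ and $3T$.

\begin{lemma}\label{sources}
There are $T$ and $\delta$ such that, under (\ref{cond}):
(a) every $c_+$-fresh point of $\cS$ has $t\le T_0$;
(b) every $c_-$-fresh point of $\cS$ is a source;
(c) every point with $t\ge1$, $u\ge1-\eta$ and $|w|\le\delta$ is a source.
\end{lemma}

{\it Proof.} Fix $c''\in(c_-,c_0)$. Consider a nucleus present at a time in $[-T_0,0]$ and centred within $c_0T_0+M'+R$ of the origin. By the Aronson-Weinberger theorem, we can choose $T$ so that any such nucleus forces $U\ge1-\eta/2$ on $|y|\le c''s$, $s\ge T$.

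Suppose there are counterexamples with $\delta\to0$. Then $w\to0$ at the offending points, by Lemma \ref{inhibitor} in cases (a) and (b), and by hypothesis in case (c). We may thus pass to the local limit. If the points are $c$-fresh, then $U\le a/2$ in the cone $|y|<-cs$. This is because the straight segment from a point of the cone to the origin is a $c$-path once $\nu$ is small.

In case (a) this contradicts Lemma \ref{nucleus}. In the other cases $U$ lies above the solution issuing from a nucleus of the kind just described:
\begin{itemize}
\item in case (b) with $t>T_0$, by Lemma \ref{nucleus};
\item in case (b) with $t\le T_0$, because the foot is in the enlarged seed, so that a nucleus of the initial data is centred within $M'+R$;
\item in case (c), because $U(0,0)\ge u_1$.
\end{itemize}
A $c_-$-path from the origin satisfies $|y|\le c_-se^{\nu s}$. The offending points are therefore eventually sources, which is a contradiction. $\square$

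We can now prove Theorem \ref{front}. Suppose that $q$ can be reached from $\cS$ by a $c$-path, possibly of zero duration. By compactness there is an earliest point $p\in\cS$ from which this is possible, and $p$ is $c$-fresh.

Apply this with $c=c_+$ to any $q\in\cS$. By Lemma \ref{sources}(a), $t_p\le T_0$, so the foot of $p$ is in the enlarged seed. All of $\cS$ is thus reached by $c_+$-paths from the enlarged seed, and $\tau_+\le\tau$.

Next let $\cA$ be the closed set reached from $\cS$ by $c_-$-paths. Let $q$ be a boundary point of $\cA$, counting the points of $\cA$ at $t=0$ as boundary points. The corresponding $p$ is a source, by Lemma \ref{sources}(b).

We claim that $t_q\le t_p+T$. Otherwise the path from $p$ to $q$ passes through the interior of $\cS$ at time $t_p+T$. Paths with the same relative velocity that end near $q$ also do so, and $q$ would be interior to $\cA$. Since $p$ is a source, the claim gives
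\begin{equation}
|u-1|\le\eta\ \text{ during }[t_q+T,\,t_q+2T]\text{ on every $c_-$-path through }q\in\partial\cA .
\label{edge}
\end{equation}

A fluid particle enters $\cA$ at a boundary point, at a time $\tau_\cA\le\tau_-$. By (\ref{edge}),
\begin{equation}
\tau_\cA\le\tau\le\tau_\cA+T,
\label{entry}
\end{equation}
and the particle is excited at time $\tau+T$. This proves Theorem \ref{front}.

For Theorem \ref{open}, the upper bound in (\ref{window}) says that $(1+\eta)v_f<V$. No $c_+$-path can then leave $\Omega$, so $\cS$ and $\cA$ stay inside it. The trapped particle is always in $\cA$. At every time, the segment joining it to a fixed point outside $\overline\Omega$ therefore contains a point of $\partial\cA$. By (\ref{edge}), the fluid particle at that point is excited a time $T$ later, after a bounded displacement. This proves Theorem \ref{open}.

Finally we bound $\tau_-$ on the torus, in the units of Eq.~(\ref{FN}). Let
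\begin{equation}
\rho=\min\{1,(1-\eta)v_f/(1+\Lambda)\}.
\label{rho}
\end{equation}
A particle can be met within unit time from any point at distance at most $\rho$, by moving along a straight line in its frame. If the $\rho$-neighbourhood of the reached region is not the whole torus, it contains an open disc of radius $\rho/2$ disjoint from that region. In an incompressible flow the reached area thus gains $\pi\rho^2/4$ per unit time until the torus is covered.

\subsection{A product of random matrices for the closed flow}

In this subsection we use the units of Eq.~(\ref{FN}), in which $v_f=c_0e^{-L}$. Probabilities refer to the phases and to a uniformly chosen particle. Let $J_{m,n}$ be the derivative of the flow from time $m$ to time $n$ along the particle, and let
\[
N(z)=\min\{n:\ \ln\|J_{0,n}\|\ge z\}.
\]
We will show that $\tau$ is close to $N(L)$, and then find the distribution of $N(L)$. Stretching statistics play a similar part in the decay of passive scalars \cite{Antonsen,BF}. A Gaussian window of square-root width is also familiar from the cutoff of random walks on random graphs \cite{LS}.

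{\it Stretching.} The derivative over one period is
\[
g=\begin{pmatrix}1&0\\ \pi A\cos\theta'&1\end{pmatrix}\begin{pmatrix}1&\pi A\cos\theta\\0&1\end{pmatrix}.
\]
Given the past, the angles $\theta,\theta'$ are independent and uniform. Successive matrices are therefore independent and identically distributed, and their bounded support generates $SL_2(\mathbb R)$. We use three classical facts, due to Furstenberg and Le Page \cite{BL}:
\begin{itemize}
\item The Lyapunov exponent $\mu$ is positive.
\item There is a continuous function $\psi$ of direction with $\E[\ln|g\xi|+\psi(g\xi)]=\mu+\psi(\xi)$ for every unit vector $\xi$.
\item If the phases are extended to negative times, there is a stationary direction $\xi_*$. It is determined by the past, is carried along by the matrices, and has a nonatomic law.
\end{itemize}

By the second fact, for a unit vector $\xi$ known at time $m$, the length $r_n=|J_{m,n}\xi|$ satisfies
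\begin{equation}
\ln r_n=\mu(n-m)+\cM_n+O(1),
\label{mart}
\end{equation}
where $\cM$ is a martingale with bounded increments and $\cM_m=0$. Azuma's inequality gives $\Prob(r_n\le e^{-z})\le Ke^{-z/K}$, uniformly in $n$ and $\xi$.

In orthonormal frames that follow $J_{m,n}\xi$, the matrix $J_{m,n}$ is triangular with diagonal $(r_n,1/r_n)$. Its remaining entry $s_n$ obeys $s_{n+1}/r_{n+1}=s_n/r_n+O(r_n^{-2})$. Consequently
\begin{equation}
r_n\le\|J_{m,n}\|\le Kr_n\sum_{i=m}^nr_i^{-2}.
\label{triangular}
\end{equation}
Choose $\xi$ along the major axis of the image of the unit circle under $J_{l,m}$, so that $\|J_{l,n}\|\ge\|J_{l,m}\|\,r_n$. A union bound now shows that, for a fixed power $Q$ of $L$ and with probability tending to one,
\begin{equation}
\|J_{l,m}\|\,\|J_{m,n}\|\le Q\,\|J_{l,n}\|\qquad\text{for all }0\le l\le m\le n\le2L/\mu .
\label{tempered}
\end{equation}

{\it Linearization.} The following distortion estimate is of the kind usual in nonuniformly hyperbolic dynamics. Assume (\ref{tempered}), and consider a path on $[m,n]$ with relative speed at most $c\le1$. Its displacements $e_i$ from the particle at integer times satisfy
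\[
e_{i-1}=J_{i-1,i}^{-1}e_i+O(c+|e_i|^2).
\]
Put $G_i=\|J_{i,n}\|$. By (\ref{tempered}), $\|J_{i,j}^{-1}\|=\|J_{i,j}\|\le QG_i/G_j$ and $1\le G_j\le QG_m$. Summing the recursion gives
\begin{equation}
|e_i-J_{i,n}^{-1}e_n|\le KQ\,G_i\sum_{j=i+1}^n\frac{c+|e_j|^2}{G_j}.
\label{distortion}
\end{equation}
Fix $k$ so large that $Q^3L^{2-k}\to0$.

{\it Lower bound on $\tau$.} By (\ref{mart}), all the passage times used below are at most $2L/\mu$ with probability tending to one. Take $m=0$, $n=N(L-k\ln L)-1$, $c=(1+\eta)v_f$ and $e_n=0$. Then $cG_0\le KL^{-k}$.

Downward induction in (\ref{distortion}) gives $|e_i|\le2KQnc\,G_i$. Indeed, this bound at the later times implies $|e_j|^2/G_j\le4K^2Q^3n^2c^2G_0\le c$. In particular $e_0\to0$, uniformly over the paths that meet the particle at time $n$. The enlarged seed shrinks to a point, so $\tau_+>n$ with probability tending to one.

{\it Upper bound on $\tau$.} Take $m=\lceil k'\ln(L/l_0)\rceil=o(\sqrt L)$, with $k'$ a large constant. Let $n$ be the first time at which $\|J_{m,n}\|\ge e^LL^{-k}$. Then $n\le N(L+Km)$.

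At time $n$, draw a segment from the particle, with the length $\rho$ of Eq.~(\ref{rho}), along the direction most expanded by $J_{m,n}^{-1}$. From any of its points the particle can be met at time $n+1$. Let $\Gamma$ be the preimage of the segment at time $m$. It suffices to show that $\Gamma$ meets the advected seed.

Apply (\ref{distortion}) with $c=0$ to the far end of the segment. Since $\rho G_m$ is of order $L^{-k}$, induction gives $|e_i-J_{i,n}^{-1}e_n|\le\rho G_i/2$. So $|e_m|$ is of order $L^{-k}$. For any $j$, the curve $\Gamma$ then contains $j$ points at mutual distances at least $L^{-k}/(Kj)$.

The curve $\Gamma$ is determined by the position of the particle at time $m$ and by the later phases. That position is uniform for every realization of the flow, so $\Gamma$ is independent of the first $m$ periods. The inverse maps have the same law as the forward maps with the coordinates exchanged, so (\ref{twopoint}) applies to them too.

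Condition on $\Gamma$, and let $p_j$ be the fraction of the $j$ points whose foot lies in the seed. By (\ref{twopoint}),
\[
\E\,(p_j-\pi l_0^2)^2\le1/j+KjL^ke^{-m/K}.
\]
For $j=\lceil L/l_0^4\rceil$ and large $k'$ this is $o(l_0^4)$. Hence $p_j>0$, and $\tau_-\le n+1$, with probability tending to one. Theorem \ref{front} now gives, with probability tending to one,
\begin{equation}
N(L-k\ln L)-1\le\tau\le N(L+Km)+K .
\label{sandwich}
\end{equation}

{\it Distribution of $\tau$.} Let $\cM_n(x)$ be the martingale in (\ref{mart}) started at time $0$ from $\xi_*$. Its increments are stationary. By (\ref{triangular}), $\ln\|J_{0,n}\|=\mu n+\cM_n+O(\ln L)$ for all $n\le2L/\mu$, with probability tending to one. Doob's inequality and (\ref{sandwich}) then give, in probability,
\begin{equation}
\mu\,\tau(x)=L-\cM_{\lfloor L/\mu\rfloor}(x)+o(\sqrt L).
\label{expansion}
\end{equation}

Different particles feel the same phases, so their martingales may be correlated. For independent uniform $x,x'$ define
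\begin{equation}
\sigma_0^2=\E[\cM_1(x)\cM_1(x')]=\E\langle\cM_1\rangle^2,\qquad
\sigma^2=\tfrac12\E[\cM_1(x)-\cM_1(x')]^2 .
\label{sigma}
\end{equation}
By (\ref{twopoint}), the stationary process formed by the phases and a pair of particles is ergodic. The time averages of the conditional variances and covariances of the increments therefore converge, to $\sigma_0^2+\sigma^2$ and $\sigma_0^2$ respectively. For finitely many independent particles $x^{(i)}$, the martingale central limit theorem \cite{HH} and (\ref{expansion}) give the joint limit in law
\begin{equation}
\frac{\tau(x^{(i)})-L/\mu}{\sqrt{L/\mu^3}}\ \longrightarrow\ \sigma_0\zeta_0+\sigma\zeta_i ,
\label{joint}
\end{equation}
where $\zeta_0,\zeta_1,\dots$ are independent standard normal variables.

Suppose that $\sigma=0$. Then $\ln|J_{0,n}\xi_*|$ would differ between $x$ and $x'$ by at most a fixed constant, almost surely and for all $n$. But suitable constant phases make $x$ and $x+(1/2,0)$ fixed points, with traces $2+\pi^2A^2$ and $2-\pi^2A^2$. The first has the strictly larger spectral radius. With positive probability, $\xi_*(x)$ makes at least a fixed angle with its stable direction. For each $n$, it also happens with positive probability that $x'$ and the next $2n$ phases are as close as we please to this configuration. The difference then grows linearly with $n$, a contradiction. So $\sigma>0$.

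The mixed moments of the values $F(L/\mu+z\sqrt{L/\mu^3})$ are joint probabilities for independent particles. By (\ref{joint}) they converge to those of $\Phi((z-\sigma_0\zeta_0)/\sigma)$. These random functions of $z$ are distribution functions, and the limit is continuous and strictly increasing. The convergence in law thus holds in the uniform norm, jointly with the medians. Centring at the median gives (\ref{erf}) and proves Theorem \ref{gauss}.

\subsection{A passive scalar bound for the inhibitor}

It remains to prove Theorem \ref{coherence}. We return to reaction units, in which the width is $\Delta'=\Da\,\Delta$ and (\ref{criterion}) reads $\epsilon\Delta'\to0$. Condition (\ref{cond}) eventually holds for each $\eta$. Passing to subsequences, we may fix realizations for which (\ref{erf}) holds. Since $\nu\Delta'\to\infty$, $F$ changes by $o(1)$ over times of order $1/\nu$.

{\it Necessity.} The spatial averages obey
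\begin{equation}
\frac{d\langle u\rangle}{dt}=\langle f(u)\rangle-\langle w\rangle,\qquad
\frac{d\langle w\rangle}{dt}=\epsilon\big(\langle u\rangle-\gamma\langle w\rangle\big).
\label{means}
\end{equation}
Write $d=d(1)$. On $[t_*,t_*+\Delta']$ we have $\langle u\rangle\ge1/2-d$. We also have $|\langle f(u)\rangle|\le Kd$, because $f(\chi_t)=0$.

Average the first equation over a subinterval of length $s$, and use the second to bound the variation of $\langle w\rangle$. This gives $|\langle w\rangle|\le K(d+1/s+\epsilon s)$ on the whole interval. Choose $s=\min(\epsilon^{-1/2},\Delta')$ and integrate the second equation over the whole interval. The result is
\begin{equation}
d\ge K^{-1}\min(1,\epsilon\Delta')-K\sqrt\epsilon-K/\Delta' .
\label{defect}
\end{equation}
Coherence therefore requires $\epsilon\Delta'\to0$.

{\it Sufficiency.} Assume $\epsilon\Delta'\to0$, and fix $z$ and $\eta$. Let $t_0=t_*-z_0\Delta'$, where $z_0\to\infty$ so slowly that $z_0\epsilon\Delta'\to0$ and $t_0\to\infty$.

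By (\ref{entry}), the area of $\cA$ at time $t_0$ is at most $F(t_0+T)$, which tends to zero. Outside $\cA$, Lemma \ref{inhibitor} applies. Hence $\langle|w|\rangle\to0$ at time $t_0$. Let $Z$ solve $\cD Z=0$ with $Z=|w|$ at that time. Then $\langle Z\rangle\to0$ and, up to time $t_*+z\Delta'$,
\begin{equation}
|w|\le Z+K\epsilon(t-t_0)=Z+o(1).
\label{passive}
\end{equation}

We also need a gradient bound. Since $\cD|\nabla Z|^2\le2\nu|\nabla Z|^2$ and $\cD Z^2=-2|\nabla Z|^2$, the function $se^{-2\nu s}|\nabla Z|^2+Z^2/2$ is a subsolution. Here $s$ is measured from any time after $t_0$. Taking $s=1/\nu$ gives
\begin{equation}
|\nabla Z|\le K\sqrt\nu\qquad\text{for }t\ge t_1\equiv t_0+1/\nu .
\label{gradient}
\end{equation}

Let $|t-t_*|\le z\Delta'$; the following estimates are uniform in $t$. Run the backward diffusion from a uniform point at time $t$ down to time $t_1$. It remains uniform, by incompressibility, and $Z$ is a nonnegative martingale along it. By Doob's inequality, the maximum of $Z$ along it tends to zero in probability.

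Construct the shadow $Y$ of Eq.~(\ref{shadow}), with $c=c_-$ and with a step $h$ close to a large fixed multiple of $\ln(1/\epsilon)$. There are fewer than $1/\epsilon$ steps, so $Y$ is a $c_-$-path with probability $1-o(1)$. The hypothesis $\Da/\ln^2(1/\epsilon)\to\infty$ gives $|X-Y|\le c_-h/2=o(\nu^{-1/2})$. By (\ref{passive}) and (\ref{gradient}), $|w|\le\delta$ along all of $Y$, with probability $1-o(1)$.

At the nodes $Y$ is uniformly distributed. It is thus outside $\cA$ at time $t_1$, and inside $\cA$ at time $t-h$, with probability at least
\[
F(t-h)-F(t_1+T)=F(t)-o(1).
\]
In that event it crosses $\partial\cA$ at a time $t_q\le t-T$. By (\ref{edge}), it is excited from $t_q+T$ until $\min(t,t_q+2T)$. By Lemma \ref{sources}(c), each excited point of $Y$ is itself a source, so $Y$ stays excited up to time $t$.

The set where $|u-1|\le\eta$ at time $t$ therefore has area at least $F(t)-o(1)$. It is contained in the activated region, whose area is $F(t)$.

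Apart from an area $o(1)$, the remaining fluid has $\tau>t+1/\nu+T$. Such a particle stays outside $\cA$ for a further time $1/\nu$. Its local limit at time $t$ is then an entire solution with $U\le a/2$ everywhere, which vanishes. So $u\to0$ uniformly on this fluid.

Altogether $d(z)\le\eta+o(1)$. Since $\eta$ is arbitrary, Theorem \ref{coherence} is proved.

\section{Conclusions}
\label{sec:conclusions}

We have derived the dilution, coherent, noncoherent and persistent regimes from the two-dimensional FitzHugh-Nagumo equations. The central observation is that the leading front always advances into fluid that is almost free of inhibitor. It can therefore be followed for all time, without knowing what happens behind it.

In the closed flow, a typical particle is activated at about the time when its stretching factor reaches $\sqrt{\Pe/\Da}$. Fluctuations of the stretching spread these times over a window of width proportional to $\sqrt{\ln(\Pe/\Da)}$. The excitation is coherent exactly when it lasts much longer than this window. By (\ref{defect}), coherence is also lost at fixed small $\epsilon$ and fixed $\Da$ if $\Pe$ is increased far enough.

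In open flows of bounded strain, the permanent pattern survives as long as the front is slower than the inflow. The point-sink flow of Ref.~\cite{NLHP} has unbounded strain and is not covered by Theorem \ref{open}. At the upper transition found there ($\Da\approx90.5$, $\Pe\approx56$) one has $v_f\approx0.45$, while the inflow speed near the edge of the computational box is about $1/3$. This suggests that the moderate P\'eclet number matters for that transition, but we have not proved it.

The results have further limits. The constant $\delta$ comes from compactness, so we cannot say whether $\epsilon=10^{-3}$ is small enough. A gap remains between the thresholds for dilution and for propagation. Theorems \ref{gauss} and \ref{coherence} concern seeds much larger than the diffusive scale, and they describe the first wave of excitation, not the eventual return to rest. A direct test, in simulations or experiments, would be to measure the rise time of $\langle C_1\rangle$ over several decades of $\Pe$ and compare it with $\Delta$.

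\end{document}
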